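\documentclass[a4paper, 11pt, leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\ZZ{\mathcal{Z}}
\def\fm{\mathfrak{m}}
\def\fl{\mathfrak{l}}
\def\per{\operatorname{per}}

\allowdisplaybreaks

\title{Almost all motivic multiple $T$-values are ramified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaneko and Tsumura conjectured that a multiple $T$-value is a linear combination of
multiple zeta values only for certain indices of depth at most three and their duals.
We prove the motivic form of this conjecture for all but a proportion $O(k^{-c})$ of the
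indices of weight $k$, where $c>0$ is an absolute constant. The proof combines an explicit
derivation on motivic multiple $T$-values with estimates for the real values at long indices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec-1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with the question of when a multiple $T$-value
\[
T(k_1,\ldots,k_r)=2^r\sum_{\substack{0<m_1<\cdots<m_r\\ m_i\equiv i\bmod 2}}
\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
belongs to the $\Q$-algebra $\ZZ$ of multiple zeta values (MZVs). The index
${\bf k}=(k_1,\ldots,k_r)$ consists of positive integers and is {\it admissible}, that is, $k_r\ge2$.
Its depth is $r$ and its weight is $k=k_1+\cdots+k_r$. There are $2^{k-2}$ admissible indices of weight $k$.

On numerical evidence, Kaneko and Tsumura \cite[Conjecture~5.2]{KT} predicted that, up to duality,
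the $T$-values lying in $\ZZ$ are the single values, the double values of odd weight, and the
triple values
\[
T(p,q,r)\quad(p,r\ge3\text{ odd},\ q\text{ even}),\qquad T(p,1,r)\quad(p,r\text{ even}).
\]
Murakami proved that these triple values do lie in $\ZZ$ (see \cite[\S5]{KT} and \cite{Mu}).
The converse is a problem of transcendence theory, and one therefore studies it for the motivic
values $T^\fm({\bf k})$. Such a value is called {\it ramified} if it is not in the algebra $\ZZ^\fm$
of motivic MZVs. Using the descent theory of Glanois \cite{Gl}, Xu and Zhao \cite{XZ1} determined
the ramified $T$-values of depth at most three, and they recently extended the classification in
these depths to all parity patterns \cite{XZ2}. Indices of depth at most three and their duals account
for $O(k^2)$ of the indices of weight $k$, whereas a typical index has depth about $k/2$.

We prove the motivic conjecture for almost all indices, in a stronger form.

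\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. For all but $O(2^k k^{-c})$ of the
admissible indices ${\bf k}$ of weight $k$, the value $T^\fm({\bf k})$ is transcendental over
$\ZZ^\fm[\log^\fm2]$. In particular, it is ramified.
\end{theorem}

If the period map is injective on motivic alternating MZVs, as the period conjecture predicts,
the same statement holds for the real numbers $T({\bf k})$ and the ring $\ZZ[\log 2]$.
The theorem falls short of the full classification. Nor does it settle the two larger questions
of \cite{KT}, namely the dimension of the space of $T$-values and whether this space contains $\ZZ$.

The motivic coaction readily gives linear relations which must hold if $T^\fm({\bf k})$ is unramified.
The difficulty is to show that one of them fails. For a typical index these relations have many
terms of both signs, and $T$-values of large weight satisfy a great many linear relations. We pass to
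real numbers at this point. In \S\ref{sec-2} we obtain one explicit relation, of weight $k-4$. In
\S\ref{sec-3} we describe the sizes of its terms, with proofs in \S\ref{sec-4}. In \S\ref{sec-5} we deduce
that the normalized sum is monotone under certain local changes of the index, and we count its zeros by
Sperner's theorem. This last step is the device of Erd\H{o}s \cite{Er} for the Littlewood--Offord problem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A derivation on the space of multiple $T$-values}\label{sec-2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We identify an index $(k_1,\ldots,k_r)$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$. The depth of a
word is its number of letters $y$, and a word is admissible if it begins with $y$ and ends with $x$.
For an admissible word $w=w_1\cdots w_k$ one has \cite[\S2]{KT}
\begin{equation}\label{integral}
T(w)=\int_{0<t_1<\cdots<t_k<1}\varOmega_{w_1}(t_1)\cdots\varOmega_{w_k}(t_k),\qquad
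\varOmega_x=\frac{dt}t,\quad\varOmega_y=\frac{2\,dt}{1-t^2}.
\end{equation}
We extend $T$ linearly, with value $1$ on the empty word. The dual word $w^\dagger$ is obtained by
reversing $w$ and exchanging $x$ and $y$. The substitution $t\mapsto(1-t)/(1+t)$ transforms the integral
for $w$ into that for $w^\dagger$.

Let $\HH$ be the algebra of motivic alternating MZVs and $\per:\HH\to\mathbb{R}$ the period map.
We recall what we need from \cite{Br,De,Gl,Go}. The algebra $\HH$ is a graded integral domain, spanned by the
motivic iterated integrals $I^\fm(0;a_1,\ldots,a_k;1)$ of the forms $dt/(t-a_i)$ with $a_i\in\{0,\pm1\}$.
Those with all $a_i\in\{0,1\}$ span $\ZZ^\fm$, whose weight $4$ part is $\Q\,\zeta^\fm(2)^2$.
In weight at most $3$, the monomials in $\log^\fm2$, $\zeta^\fm(2)$ and $\zeta^\fm(3)$ form a basis of $\HH$.

Let $\LL=\bigoplus_n\LL_n$ be the quotient of $\HH_{>0}$ by products and by $\zeta^\fm(2)$. We mark images in
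$\LL$ by the superscript $\fl$. For each $n\ge1$ there is a derivation $D_n:\HH\to\LL_n\otimes\HH$
which sends $I^\fm(0;a_1,\ldots,a_k;1)$ to
\begin{equation}\label{Dn}
\sum_{j=0}^{k-n}I^\fl(a_j;a_{j+1},\ldots,a_{j+n};a_{j+n+1})\otimes
I^\fm(0;a_1,\ldots,a_j,a_{j+n+1},\ldots,a_k;1),
\end{equation}
where $a_0=0$ and $a_{k+1}=1$. For a non-empty sequence ${\bf b}$, the left-hand factors satisfy
\begin{equation}\label{paths}
I^\fl(a;{\bf b};a')=I^\fl(0;{\bf b};a')-I^\fl(0;{\bf b};a),\qquad
I^\fl(0;{\bf b};-1)=I^\fl(0;-{\bf b};1),
\end{equation}
and $I^\fl(0;{\bf b};0)=0$.

For any word $w$, admissible or not, we define $T^\fm(w)\in\HH$ by expanding \eqref{integral} with
$\varOmega_y=dt/(t+1)-dt/(t-1)$. We shall use three facts in weight $4$, all of which are found in
\cite[\S\S3--4]{XZ2}:
\begin{equation}\label{weight4}
T^\fm(1,1,2)\in\ZZ^\fm,\qquad T^\fm(1,3)\notin\ZZ^\fm,\qquad D_1T^\fm(1,3)=0.
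\end{equation}

We now attach coefficients to eight words of length six, which we call {\it patterns}.
\vspace{7pt}

\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
patterns & $xyyxxy$ & $xxyxyy$ & $xxxyyy$ & $xyxyxy$\\
 & $yxxyyx$ & $yyxyxx$ & $yyyxxx$ & $yxyxyx$\\ \hline
coefficient & $1$ & $2$ & $-1$ & $-2$\\ \hline
\end{tabular}
\end{center}
\vspace{7pt}

\noindent
Given an admissible word $w=w_1\cdots w_k$, put $w_0=x$ and $w_{k+1}=y$. For $0\le j\le k-4$, let $c_j(w)$ be
the coefficient of the {\it window} $w_jw_{j+1}\cdots w_{j+5}$ if this is a pattern, and $0$ otherwise. Set
\[
\partial w=\sum_{j=0}^{k-4}c_j(w)\,w^{(j)},\qquad w^{(j)}=w_1\cdots w_j\,w_{j+5}\cdots w_k .
\]
The two ends of a pattern are different letters. Hence, if $c_j(w)\ne0$, the word $w^{(j)}$ is admissible or
empty, and it arises from $w$ by deleting two letters $x$ and two letters $y$.

\begin{theorem}\label{derivation}
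There is a derivation $\delta:\HH\to\HH$ which vanishes on $\ZZ^\fm[\log^\fm2]$ and satisfies
$\delta\,T^\fm(w)=T^\fm(\partial w)$ for every admissible word $w$.
\end{theorem}

\begin{proof}
We first check that $\lambda=T^\fl(1,3)$ is non-zero. Otherwise $T^\fm(1,3)$ would be a polynomial in
$\log^\fm2$, $\zeta^\fm(2)$ and $\zeta^\fm(3)$. On such polynomials $D_1$ is differentiation with respect to
$\log^\fm2$. As $D_1T^\fm(1,3)=0$, the value would be a multiple of $\zeta^\fm(2)^2$, contrary to
\eqref{weight4}.

Choose a linear form on $\LL_4$ with value $1$ at $\lambda$, and let $\delta$ be its composite with $D_4$.
It kills $\log^\fm2$ for reasons of weight. It kills $\ZZ^\fm$ by \eqref{Dn}, because motivic MZVs of weight $4$
vanish in $\LL$.

The map $T^\fl$ kills shuffle products, so $\sum_{|v|=4}T^\fl(v)\,v$ is a Lie polynomial. The Lie polynomials of
degree $4$ in $x,y$ have a basis with one element in each of the depths $1,2,3$, and these are detected by the
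coefficients of $yxxx$, $yyxx$ and $yyyx$. Both $T^\fm(4)=\frac{15}8\zeta^\fm(4)$ and $T^\fm(1,1,2)$ vanish in
$\LL$. Thus $T^\fl(v)=\tau(v)\lambda$, where
\[
\sum_v\tau(v)\,v=[y,[[y,x],x]]=yyxx-2\,yxyx+2\,xyxy-xxyy .
\]

Apply \eqref{Dn} with $n=4$ to $T^\fm(w)$. In the $j$th term, sum first over the choices of $\pm1$ for the
letters $y$ of $v=w_{j+1}\cdots w_{j+4}$. Changing the end point from $1$ to $-1$ multiplies $T^\fl(v)$ by $-1$
for each letter $y$, and $\tau(v)=0$ unless $v$ has depth $2$. By \eqref{paths}, the left-hand factor therefore becomes
\[
\tau(v)\bigl(|a_{j+5}|-|a_j|\bigr)\lambda=c_j(w)\lambda .
\]
This is independent of the remaining choices of signs, and summing over them gives $T^\fm(w^{(j)})$ in the
right-hand factor.
\end{proof}

\begin{cor}\label{criterion}
If the real number $T(\partial w)$ is non-zero, then $T^\fm(w)$ is transcendental over $\ZZ^\fm[\log^\fm2]$.
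\end{cor}

\begin{proof}
Suppose that $P(T^\fm(w))=0$ for a non-zero polynomial $P$ over $\ZZ^\fm[\log^\fm2]$ of least degree. Applying
$\delta$ gives $P'(T^\fm(w))\,T^\fm(\partial w)=0$. Hence $T^\fm(\partial w)=0$, and its period $T(\partial w)$
vanishes.
\end{proof}

\begin{example}
Suppose that all $k_i\ge2$. Then the word does not contain $yy$, and only the patterns with coefficient $-2$ can
occur. If moreover two consecutive entries are equal to $2$, then $xyxyxy$ does occur. So $T(\partial w)<0$, and
$T^\fm(k_1,\ldots,k_r)$ is ramified.
\end{example}

In a typical word all eight patterns occur about equally often, and their coefficients add up to zero.
Theorem~\ref{main} follows from Corollary~\ref{criterion} and the next statement on real $T$-values, which we
prove in \S\ref{sec-5}.

\begin{theorem}\label{real}
There is an absolute constant $c>0$ such that the number of admissible words $w$ of length $k$ with
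$T(\partial w)=0$ is $O(2^kk^{-c})$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two estimates for $T$-values}\label{sec-3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a word $w$, let $Y_l=Y_l(w)$ be the number of letters $y$ among its first $l$ letters, and $X_l=X_l(w)$ the
number of letters $x$ among its last $l$ letters. Both are positive when $w$ is admissible, and duality exchanges
them. For $K\ge1$, we call an admissible word of length $n$ {\it $K$-regular} if
\[
|Y_l-l/2|\le\sqrt{Kl}\quad\text{and}\quad|X_l-l/2|\le\sqrt{Kl}\qquad(1\le l\le n).
\]
If $w$ is $K$-regular, $n\ge6$ and $c_j(w)\neq0$, then $w^{(j)}$ is $5K$-regular. Indeed, $Y_l(w^{(j)})$ equals
$Y_l(w)$ for $l\le j$ and $Y_{l+4}(w)-2$ for $l>j$, and similarly for $X_l$.

From now on, $A\ll B$ and $B\gg A$ mean that $A\le e^{CK}B$ with an absolute constant $C$. We write $A\asymp B$ if
$A\ll B\ll A$. Constants implied by $O(\cdot)$ are absolute.

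\subsection{Deletion of four letters}
The first estimate bounds each term of $T(\partial w)$, uniformly in its position.

\begin{prop}\label{deletion}
Let $w$ be $K$-regular of length $n\ge6$. If $c_j(w)\ne0$, then
\[ T(w^{(j)})\ll n^4\,T(w). \]
\end{prop}

\subsection{Dependence on a prefix}
The second estimate says that, for a long regular index, the series is dominated by the terms whose first
variables take the smallest possible values $m_i=i$. For a word $p$ of length $\ell$ beginning with $y$, a word $s$
ending with $x$, and $J\ge1$, we put
\[
\Pi(p)=\prod_{l=1}^{\ell}Y_l(p),\qquad G_J(s)=J!\,T(y^Js).
\]

\begin{prop}\label{prefix}
Let $w=ps$ be $K$-regular of length $n\ge400K$, where $p$ has length $1\le\ell\le n/4$ and depth $J$. Then
\begin{equation}\label{freeze}
T(ps)=\frac{G_J(s)}{\Pi(p)}\,(1-\eta)\quad\text{with}\quad0\le\eta\ll\frac{\ell^5}{n^4},
\end{equation}
and
\begin{equation}\label{decay}
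G_{J+2}(s)\ll(\ell/n)^4\,G_J(s).
\end{equation}
\end{prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the estimates}\label{sec-4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Two lemmas}
Regularity is used mainly through the following products.

\begin{lemma}\label{products}
Let $w$ be $K$-regular of length $n$. Then $Y_l\asymp l$ for all $l$, and
\[
\prod_{l=i}^j\Bigl(1+\frac\theta{Y_l}\Bigr)\asymp\Bigl(\frac ji\Bigr)^{2\theta}
\qquad\bigl(1\le i\le j\le n,\ -\tfrac12\le\theta\le2\bigr).
\]
The same holds with $X_l$ in place of $Y_l$.
\end{lemma}

\begin{proof}
We have $1\le Y_l\le l$ for all $l$, and $Y_l\ge l/4$ for $l>16K$. The difference
$\log(1+\theta/Y_l)-2\theta/l$ is $O(1)$ for $l\le16K$ and $O(\sqrt K\,l^{-3/2})$ for $l>16K$. Its sum over any
interval is thus $O(K)$.
\end{proof}

For an admissible word $w$ of length $n$, the integrand of \eqref{integral} divided by $T(w)$ is a probability
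density on the simplex. We denote probability and expectation for it by $\PP_w$ and $\EE_w$. We also use the
coordinate $q=t/(1-t)$, in which
\begin{equation}\label{qforms}
\varOmega_x=\frac1{1+q}\,\frac{dq}q,\qquad\varOmega_y=\frac{2q}{1+2q}\,\frac{dq}q,\qquad
\frac{1+t}{1-t}=1+2q .
\end{equation}

\begin{lemma}\label{gaps}
For every admissible word $w$ of length $n$, we have
\begin{align}
\EE_w\,t_j^{-\theta}&\le\prod_{l=j}^n\Bigl(1-\frac\theta{Y_l}\Bigr)^{-1}&&(0<\theta<Y_j),\label{gap1}\\
\EE_w\,q_j^{\theta}&\le\prod_{l=n+1-j}^n\Bigl(1-\frac\theta{X_l}\Bigr)^{-1}&&(0<\theta<X_{n+1-j}),\label{gap2}\\
\EE_w\,q_j^2&\le\EE_w\,q_h^2\cdot\prod_{l=j}^{h-1}\Bigl(1+\frac2{Y_l}\Bigr)^{-1}&&(j\le h\le n),\label{gap3}\\
\PP_w\bigl(q_j>(1-\gamma)q_{j+1}\bigr)&\le j\gamma&&(j<n,\ 0<\gamma<1).\label{gap4}
\end{align}
\end{lemma}

\begin{proof}
Let $\mu_Y$ be the probability measure $Yr^{Y-1}dr$ on $(0,1)$. We use Chebyshev's integral inequality in the
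following form: if a probability measure has a monotone density with respect to $\mu_Y$, and $f\ge0$ is monotone in
the opposite sense, then the mean of $f$ is at most $\int f\,d\mu_Y$.

Take $r_l=t_l/t_{l+1}\in(0,1)$ $(1\le l\le n)$ as coordinates, where $t_{n+1}=1$. With respect to
$\prod_ldr_l/r_l$, the density is proportional to
\[
\prod_{i:\,w_i=y}\frac{2t_i}{1-t_i^2},\qquad t_i=r_ir_{i+1}\cdots r_n .
\]
As a function of $r_l$ alone, this is $r_l^{Y_l}$ times an increasing function. Hence the conditional mean of
$r_l^{-\theta}$, given all the other coordinates, is at most $Y_l/(Y_l-\theta)$. Applying this for $l=j,\ldots,n$
in turn gives \eqref{gap1}. Inequality \eqref{gap2} follows from \eqref{gap1} for the dual word, whose
$(n+1-j)$th variable is $1/(1+2q_j)$.

Next take $\rho_l=q_l/q_{l+1}\in(0,1)$ $(1\le l<n)$ and $q_n$ as coordinates. By \eqref{qforms}, the conditional
density of $\rho_l$ with respect to $d\rho_l/\rho_l$ is $\rho_l^{Y_l}$ times a decreasing function. So the
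conditional mean of $\rho_l^2$ is at most $Y_l/(Y_l+2)$. This gives \eqref{gap3}, since
$q_j=\rho_j\cdots\rho_{h-1}q_h$ and $q_h=\rho_h\cdots\rho_{n-1}q_n$. In the same way, the probability of
$\rho_j>1-\gamma$ is at most $1-(1-\gamma)^{Y_j}\le j\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{deletion}}
Put $u=w^{(j)}$ and $v=w_{j+1}\cdots w_{j+4}$. The set of patterns is stable under duality, so we may assume
$j\le(n-4)/2$. With $t_0=q_0=0$, we have
\[
\frac{T(w)}{T(u)}=\EE_u\int_{t_j<z_1<\cdots<z_4<t_{j+1}}\varOmega_{v_1}(z_1)\cdots\varOmega_{v_4}(z_4).
\]
Let $m=j+1$. As $u$ is $5K$-regular, Lemma~\ref{products} together with \eqref{gap1} and \eqref{gap2} for
$\theta=1/2$ gives
\[
\EE_u\,t_m^{-1/2}\ll n/m,\qquad\EE_u\,q_m^{1/2}\ll1 .
\]
By Markov's inequality and \eqref{gap4}, each of the three conditions
\[
q_m\ge t_m\gg(m/n)^2,\qquad q_m\ll1,\qquad q_j\le\Bigl(1-\frac1{8m}\Bigr)q_m
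\]
holds with probability at least $7/8$, for suitable implied constants. When all three hold, we restrict the inner
integral to the range $(1-\frac1{8m})q_m<q<q_m$. This range has length at least $1/(8m)$ for the measure $dq/q$, and
on it $\varOmega_x\gg dq/q$ and $\varOmega_y\gg(m/n)^2dq/q$ by \eqref{qforms}. Since $v$ has two letters of each
kind, the inner integral is $\gg(m/n)^4m^{-4}=n^{-4}$. This happens with probability at least $5/8$, and the
proposition follows. \qed

\subsection{Proof of Proposition~\ref{prefix}}
Let $(k_1,\ldots,k_J)$ be the index of $p$, not necessarily admissible, so that $\Pi(p)=\prod_ii^{k_i}$. Denote by
$A(p;t)$ the iterated integral of $p$ from $0$ to $t$. Termwise integration gives
\[
\Pi(p)\,A(p;t)=2^J\sum_{\substack{0<m_1<\cdots<m_J\\ m_i\equiv i\bmod2}}t^{m_J}
\prod_{i=1}^J\Bigl(\frac i{m_i}\Bigr)^{k_i}.
\]
The right-hand side is at least its first term $(2t)^J$. Since $m_i\ge i$, it is at most its value for
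$k_1=\cdots=k_J=1$, which is $J!\,A(y^J;t)=L(t)^J$ with $L(t)=\log\frac{1+t}{1-t}$. Using $2t\ge(1-t^2)L(t)$,
we obtain
\[
(1-Jt^2)\,L(t)^J\le\Pi(p)\,A(p;t)\le L(t)^J .
\]
Put $u=y^Js$. We take for $t$ the first variable belonging to $s$ and integrate against the forms of $s$. This
gives the equality in \eqref{freeze} with $0\le\eta\le J\,\EE_u\,q_{J+1}^2$. Moreover $L(t)\le2q$, so that
\[
G_{J+2}(s)/G_J(s)=\EE_u\,L(t_{J+1})^2\le4\,\EE_u\,q_{J+1}^2 .
\]
It remains to show that $\EE_u\,q_{J+1}^2\ll(\ell/n)^4$.

The $(J+i)$th letter of $u$ is the $(\ell+i)$th letter of $w$, and $Y_{J+i}(u)=Y_{\ell+i}(w)$. Let $h$ be the
position in $u$ corresponding to the position $\lfloor n/2\rfloor+1$ in $w$. By \eqref{gap3} and
Lemma~\ref{products},
\[
\EE_u\,q_{J+1}^2\le\EE_u\,q_h^2\prod_{l=\ell+1}^{\lfloor n/2\rfloor}\Bigl(1+\frac2{Y_l(w)}\Bigr)^{-1}
\ll\Bigl(\frac\ell n\Bigr)^4\EE_u\,q_h^2 .
\]
From position $h$ on, $u$ contains at least $n/4-\sqrt{Kn}\ge n/5$ letters $x$. Hence \eqref{gap2} with $\theta=2$
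gives $\EE_u\,q_h^2\le(1-10/n)^{-n}=O(1)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the density theorem}\label{sec-5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{real}. Let $K=\varepsilon\log k$, where $\varepsilon>0$ is an absolute constant, so small
that each of the finitely many factors $e^{CK}$ implied by $\ll$ below is at most $k^{1/8}$. We assume throughout
that $k$ is sufficiently large.

\subsection{A partition of the words}
Consider the two words
\[
\alpha=x^5\,(yyyxxxx)\,x^6,\qquad\beta=x^5\,(yxxyxxy)\,x^6
\]
of length $18$ and depth $3$. We refer to the seven letters in parentheses as the {\it core}. The word $\beta$
contains no pattern. The word $\alpha$ contains exactly two, $xxxyyy$ and $yyyxxx$, each with coefficient $-1$.

Let $N=\lfloor\sqrt k/36\rfloor$, and divide the positions $18N+1,\ldots,36N$ into $N$ consecutive blocks of
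length $18$. A block is {\it active} for an admissible word $w$ of length $k$ if $w$ reads $\alpha$ or $\beta$ on
it. We put two words in the same {\it class} if they have the same active blocks and agree outside them. A class
with $m$ active blocks has $2^m$ members. We identify each member with the set of blocks on which it reads $\alpha$.
Call a class {\it good} if $m\ge2^{-18}N$ and at least one member is $K$-regular.

\begin{lemma}\label{good}
The proportion of admissible words of length $k$ whose class is not good is
$O(k^{-1/2}+k^{-\varepsilon/4}\log k)$.
\end{lemma}

\begin{proof}
Choose the word uniformly at random. The blocks are active independently, each with probability $2^{-17}$. By the
second moment bound, the probability of $m<2^{-18}N$ is $O(1/N)$.

The sequence $Y_l-l/2$ differs by at most $1$ from the partial sums $M_l$ of independent centered variables with
values in $[-1/2,1/2]$. As $K\ge4$, a violation of $|Y_l-l/2|\le\sqrt{Kl}$ with $2^i\le l<2^{i+1}$ forces
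$|M_l|>\frac12\sqrt{2^iK}$. The maximal form of Hoeffding's inequality \cite{Ho},
\[
\PP\Bigl(\max_{l\le n}|M_l|\ge a\Bigr)\le2e^{-2a^2/n},
\]
bounds the probability of this by $2e^{-K/4}$. We sum over $i$ and treat $X_l$ in the same way.
\end{proof}

Fix a good class. For two of its members, the counts $Y_l$, and likewise $X_l$, differ by at most $2$. Hence all
members $w$ are $9K$-regular, and all words occurring in $\partial w$ are $45K$-regular.

We cut each member as $w=ps$, three letters before the end of the last active block. The word $s$, the length
$\ell$ of $p$ and the depth $J$ of $p$ are the same for all members, and
\[
18N\le\ell\le\sqrt k .
\]
There are three letters $x$ on each side of the cut. A window crossing the cut therefore contains at least four
letters $x$, and is not a pattern. So every term of $\partial w$ is either $p^{(j)}s$, with $j+5\le\ell$ and four
letters deleted from $p$, or $ps^{(j)}$, with $j>\ell$ and four letters deleted from $s$. In the second case, both
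$c_j(w)$ and $s^{(j)}$ are the same for all members. In the first case we put
\begin{equation}\label{fj}
f_j(w)=\frac{\Pi(p)}{\Pi(p^{(j)})}=Y_{j+1}Y_{j+2}Y_{j+3}Y_{j+4}\prod_{l=j+5}^{\ell}\frac{Y_l}{Y_l-2},
\end{equation}
and we define the rational number
\[
F(w)=\sum_{\substack{j+5\le\ell\\ c_j(w)\ne0}}c_j(w)f_j(w).
\]
The last product in \eqref{fj} equals $\prod_{l=j+1}^{\ell-4}\bigl(1+2/Y_l(w^{(j)})\bigr)$. Thus
Lemma~\ref{products} gives
\begin{equation}\label{fsize}
f_j(w)\asymp(j+1)^4\Bigl(\frac\ell{j+1}\Bigr)^4=\ell^4 .
\end{equation}

\subsection{Monotonicity}
We show that the equation $T(\partial w)=0$ nearly determines $F(w)$, and that $F$ decreases by a much larger
amount whenever $\beta$ is replaced by $\alpha$.

\begin{lemma}\label{level}
There is a real number $B$, depending only on the class, such that $|F(w)+B|\ll\ell^3$ for every member $w$ with
$T(\partial w)=0$.
\end{lemma}

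\begin{proof}
For $c_j(w)\ne0$, we apply \eqref{freeze} to $w$ and to $w^{(j)}$. This gives
\[
\frac{T(w^{(j)})}{T(w)}=R_j\,\frac{1-\eta_j}{1-\eta},\qquad
R_j=\begin{cases}f_j(w)\,G_{J-2}(s)/G_J(s)&(j+5\le\ell),\\[2pt] G_J(s^{(j)})/G_J(s)&(j>\ell),\end{cases}
\]
where $0\le\eta,\eta_j\ll\ell^5k^{-4}$. In particular $\eta,\eta_j\le1/2$. By Proposition~\ref{deletion} the
left-hand side is $\ll k^4$, so it differs from $R_j$ by $\ll\ell^5$. If $T(\partial w)=0$, it follows that
\[
\Bigl|\sum_jc_j(w)R_j\Bigr|\ll k\ell^5 .
\]

The class has a member with a pattern in its prefix. Applying \eqref{decay} to the corresponding word
$p^{(j)}s$, we get $G_J(s)/G_{J-2}(s)\ll(\ell/k)^4$. We multiply the last display by this ratio and obtain
\[
|F(w)+B|\ll\frac{\ell^9}{k^3}\le\ell^3,\qquad\text{where}\quad
B=\sum_{\substack{j>\ell\\ c_j(w)\neq0}}c_j(w)\,\frac{G_J(s^{(j)})}{G_{J-2}(s)}. \qedhere
\]
\end{proof}

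\begin{lemma}\label{monotone}
Let $w^+$ be obtained from a member $w$ by replacing $\beta$ with $\alpha$ on one active block. Then
$F(w)-F(w^+)\ge k^{-1/8}\ell^4$.
\end{lemma}

\begin{proof}
The two words have the same letters and the same counts $Y_l$ outside the core of this block. We sort the windows
into three kinds.

A window lying after the core has the same $c_j$ and $f_j$ for both words, by \eqref{fj}.

A window meeting the core lies inside the block. Such windows contribute nothing to $F(w)$. They contribute two
terms with coefficient $-1$ to $F(w^+)$, whose sum is at most $-2k^{-1/8}\ell^4$ by \eqref{fsize}.

A window lying before the core has the same $c_j$ for both words, and at most seven factors $Y_l/(Y_l-2)$ of
\eqref{fj} change. For these factors $Y_l\ge N$ by regularity, and $Y_l$ changes by at most $2$. Hence $f_j$ is
multiplied by $1+O(\ell^{-2})$. There are fewer than $\ell$ such windows, so their total contribution changes by
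$\ll\ell^3$. This is smaller than $k^{-1/8}\ell^4$, because $\ell$ has order $\sqrt k$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{real}.}\quad
Let $w$ and $w'$ be distinct members of a good class with $T(\partial w)=T(\partial w')=0$. By Lemma~\ref{level},
\[
|F(w)-F(w')|\le2k^{1/8}\ell^3<k^{-1/8}\ell^4 .
\]
By Lemma~\ref{monotone}, neither of the corresponding sets of blocks can contain the other. Sperner's theorem
\cite{Sp} states that a family of pairwise incomparable subsets of a set with $m$ elements has at most
$\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$ members. Since $m\ge2^{-18}N$, the words with $T(\partial w)=0$ make up
a proportion $O(k^{-1/4})$ of each good class. In view of Lemma~\ref{good}, this proves the theorem for any
$c<\min(1,\varepsilon)/4$, and with it Theorem~\ref{main}. \hfill\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The derivation in low weights}\label{sec-6}
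%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The relations listed in \cite[\S6]{KT} provide a check on Theorem~\ref{derivation}. In weight $4$, the derivation
$\delta$ sends $T^\fm(4)$, $T^\fm(1,3)$ and $T^\fm(2,2)$ to $0$, $1$ and $-2$. This agrees with
$T(2,2)=\frac12T(4)-2T(1,3)$. In weight $6$ it kills the values of depth at most $2$, and in depth $3$ it is given by
the following table.
\vspace{7pt}

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
${\bf k}$&$(1,1,4)$&$(1,2,3)$&$(1,3,2)$&$(2,1,3)$&$(2,2,2)$&$(3,1,2)$\\ \hline
$\delta T^\fm({\bf k})/T^\fm(2)$&$-1$&$2$&$1$&$1$&$-6$&$1$\\ \hline
\end{tabular}
\end{center}
\vspace{7pt}

\noindent
As they should be, these numbers are the negatives of the coefficients of $T(1,1,4)$ in the expressions given there.

Double $T$-values of even weight are ramified \cite{XZ1}, so already in weight $6$ the derivation $\delta$ misses
some ramified values. It also misses every index whose entries are all at least $3$, since such an index contains no
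pattern. A proof of the complete classification will therefore need other components of the coaction. Can they be
used to make the exceptional proportion in Theorem~\ref{main} exponentially small?

\end{document}
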